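# Recognising complete intersection toric ideals in polynomial time, with a full classification for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermejo, García-Marco and Reyes showed that one can decide in polynomial time whether the toric ideal of a simple graph is a complete intersection. They also classified such graphs under two connectivity hypotheses. We remove the restrictions from both results. We give a polynomial-time algorithm for arbitrary nonnegative integer matrices written in binary, and we classify all complete intersection graphs.

## 1. Introduction

Let $A=(a_1,\dots,a_n)$ be a family of nonzero vectors in $\mathbb N^d$. Over any field, its toric ideal $I_A$ is the kernel of $x_i\mapsto t^{a_i}$. It is a *complete intersection* (CI) if it can be generated by $n-\operatorname{rank}A$ elements. For a simple graph $G$, we write $I_G$ for the toric ideal of its incidence matrix.

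### Previous results

Bermejo, García-Marco and Reyes [BGR] gave a polynomial-time algorithm that decides whether $I_G$ is a CI and, if so, finds minimal generators. For general $A$, the best complexity result I know is membership in NP [FMS, SSS]. The algorithms for monomial curves [BGS] and simplicial toric ideals [BG] solve semigroup membership problems as subroutines, and I know no polynomial bound for them.

Gitler, Reyes and Villarreal [GRV] proved that a bipartite graph is CI exactly when it is a ring graph. For general graphs, Tatakis and Thoma [TT] gave restrictions on the blocks and a criterion in terms of the minimal generators. In [BGR] a graph is partitioned into a bipartite part $R$ and a part $C$ spanned by disjoint chordless odd cycles. The CI graphs are listed when $R$ is 2-connected and $C$ is connected. See [HKP, §2.2] for a later summary.

### New results

**Theorem A.** *There is a deterministic algorithm, polynomial in the binary length of $A$, that decides whether $I_A$ is a CI and, if so, returns a minimal generating set of binomials. When $I_A$ is a CI, one can also solve $Au=b$, $u\in\mathbb N^n$, or determine that there is no solution, in polynomial time.*

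Both $n$ and $d$ are part of the input. The case $d=1$ puts the recognition of CI numerical semigroups in P.

The second theorem needs three definitions.

- An *ear* is a path of odd length at least 3, with new interior vertices, joining the ends of an existing edge. A graph *grows from* $K$ if it is obtained from $K$ by repeatedly adding ears and pendant edges. The graphs that grow from one vertex are the connected bipartite ring graphs.
- Let $r,s,k\ge2$. Take distinct pairs $(0,0)=(i_0,j_0)\le\dots\le(i_k,j_k)=(r,s)$, ordered coordinatewise, with $i_l\equiv j_l\pmod 2$ for all $l$ and with $r-i_{k-1}$ odd. Join disjoint paths $a_0\cdots a_r$ and $b_0\cdots b_s$ by the *rungs* $a_{i_l}b_{j_l}$. Identify the last rung with the first: put $(a_r,b_s)=(a_0,b_0)$ if $r$ is odd, and $(a_r,b_s)=(b_0,a_0)$ if $r$ is even. The result is a *band*.
- A *bell* with apex $v$ is an odd cycle through $v$, with or without a *fan*. A fan consists of a new even path $Q$ joining the two neighbours of $v$ on the cycle, together with edges from $v$ to any set of interior vertices at even positions of $Q$. A *dumbbell* consists of two disjoint bells whose apexes are then identified or joined by a new path.

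**Theorem B.** *For a connected simple graph $G$, the ideal $I_G$ is a CI if and only if one of the following holds:*

1. *$G$ grows from one vertex;*
2. *$G$ is obtained from a graph of type 1 by identifying two nonadjacent vertices in opposite colour classes;*
3. *$G$ grows from a band;*
4. *$G$ grows from a dumbbell.*

A graph is CI exactly when its components are [BGR], so this classifies all CI graphs.

### Conventions and quoted results

For a finite family $S$ of vectors, with repetitions allowed, $\mathbb ZS$ and $\mathbb NS$ are the group and monoid it generates. A *factorization* is an expression as an $\mathbb N$-combination. A *split* is a partition $(X,Y)$ of $S$ into two parts. If $\mathbb ZX\cap\mathbb ZY=\mathbb Z\alpha$, we call $\alpha$ a *generator* of the split. The split is a *gluing* if it has a generator in $\mathbb NX\cap\mathbb NY$, where $\alpha=0$ is allowed. A *tree for $S$* is a rooted full binary tree with leaves $S$. Each internal node splits the leaves below it.

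Put $L=\ker_{\mathbb Z}A$. A set of nonzero vectors of $L$ is *dominating* if the matrix with these rows has no square submatrix in which every row has both a positive and a negative entry.

**(F1)** ([FS]; [MT, Thm 3.9].) The binomials $x^{w^+}-x^{w^-}$ of a set of $\operatorname{rank}L$ vectors $w\in L$ generate $I_A$ if and only if these vectors form a dominating $\mathbb Z$-basis. Thus $I_A$ is a CI if and only if $L$ has such a basis.

**(F2)** ([FMS, Thm 2.2]; [MT, Thm 3.11].) Let $W\subset L$ be nonempty and dominating. There are $w_0\in W$ and a partition $E_1\sqcup E_2$ of the coordinates with $\operatorname{supp}w_0^+\subset E_1$ and $\operatorname{supp}w_0^-\subset E_2$, such that every other member of $W$ is supported in one part.

**(F3)** ([FMS]; [MT, Thms 2.6, 3.15].) $I_A$ is a CI if and only if $A$ has a tree all of whose splits are gluings. Factoring each nonzero generator on both sides of its split then gives a minimal generating set of binomials.

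We also use polynomial-time integer linear algebra and submodular minimisation [GLS].

Sections 2–5 prove Theorem A. Section 6 proves Theorem B independently.

## 2. Monotone systems on a tree

Take a rooted full binary tree with $n$ leaves. Give each internal node $v$ a variable $z_v$ ranging over a finite nonempty set $X_v\subset\mathbb Z$, and put $X=\prod X_v$. For a node $i$, write $z\le_i z'$ if, at every proper ancestor $v$ of $i$,

- $z_v\le z'_v$ when $i$ is in the left subtree of $v$, and
- $z_v\ge z'_v$ when $i$ is in the right subtree.

A *tree system* gives each leaf $i$ a predicate $P_i$ on $X$, such that $P_i(z)$ and $z\le_i z'$ imply $P_i(z')$. A *solution* is a point satisfying all the predicates. An *evaluation* computes all the predicates at one point.

Fixing the variables at the proper ancestors of $v$ gives the *subsystem at $v$*. A feasible subsystem stays feasible when these values increase in $\le_v$.

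**Theorem 2.1.** *If every $X_v$ is $\{-R,\dots,R\}$, one can find a solution, or determine that none exists, with time and number of evaluations polynomial in $n$ and $\log 2R$.*

The use of a balanced query point in Lemma 2.3, and its combination with blocks in Lemma 2.4, follow ideas from work on contraction fixed points [CLY, FH]. No result of those papers is needed.

Let $g$ have all its coordinates in $\mathbb Z+\frac12$. Then

$$\text{for every } z\in X \text{ there is a leaf } i \text{ with } z\le_i g. \tag{1}$$

To find it, descend from the root, going left at $v$ exactly when $z_v<g_v$. Call $g$ an *obstruction* if, for every leaf $i$, the predicate $P_i$ fails at every $z\in X$ with $z\le_i g$.

**Lemma 2.2.** *A tree system has a solution or an obstruction, but not both. If all $|X_v|\le2^B$, one of them can be found with $O(nB)$ feasibility tests of subsystems.*

*Proof.* By (1), both cannot exist. For existence, use induction; the case of one leaf is clear. By binary search find the least root value $x$ for which the left subsystem is feasible. If the right subsystem is also feasible at $x$, combine solutions of the two.

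Otherwise put $g_{\rm root}=x-\frac12$. If $x$ does not exist, put $g_{\rm root}$ above all the root values. Take an obstruction for the left subsystem at the largest root value below $g_{\rm root}$, and one for the right subsystem at the smallest root value above it. If one of these values does not exist, choose that part of $g$ arbitrarily. By monotonicity, $g$ is an obstruction. ∎

In particular, nested binary search solves a system with at most $s$ leaves using $O(B)^s$ evaluations.

**Lemma 2.3.** *Let $s,B\ge2$. If there are at most $s$ leaves and all $|X_v|\le2^B$, feasibility can be decided with $O(s^2B)$ evaluations and $(sB)^{O(s)}$ other operations.*

*Proof.* Maintain a set $Y\subset X$ containing all solutions, starting with $Y=X$. While $Y\ne\emptyset$, consider the auxiliary tree system
$$P_i'(y):\qquad |\{z\in Y:z\le_i y\}|\ge |Y|/s.$$
It has no obstruction. Indeed, given $g$, by (1) there is a leaf $i$ such that at least $|Y|/s$ points $z\in Y$ satisfy $z\le_i g$. Taking coordinatewise maxima and minima gives a common upper bound $y\in X$ for these points with $y\le_i g$. Then $P_i'(y)$ holds.

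So the auxiliary system has a solution $y$. Find it by nested binary search and evaluate the original predicates at $y$. If all hold, stop. If $P_i(y)$ fails, delete $\{z:z\le_i y\}$ from $Y$. This removes no solution and at least a fraction $1/s$ of $Y$. Since $|X|\le2^{sB}$, there are $O(s^2B)$ rounds.

At all times $Y$ is a box with $O(s^2B)$ boxes removed. Cutting each coordinate at the endpoints of these boxes gives $(sB)^{O(s)}$ cells. Thus $P_i'$ can be evaluated within the stated bound. ∎

**Lemma 2.4.** *If all $|X_v|\le K$, feasibility can be decided with a number of operations and evaluations polynomial in $n$ and $K$.*

*Proof.* Fix $B=\max(4,\lceil\log_2K\rceil)$ and $s=\lceil\sqrt B\rceil$ throughout the following recursion.

In a subsystem with $n'\ge2$ leaves, call a node *big* if its subtree has more than $n'/s$ leaves, and *small* otherwise. A big node is a *fork*, a *passage* or an *end* according as it has two, one or no big children. There are fewer than $s$ ends. Suppressing the passages turns the big nodes into a full binary tree $T'$ whose leaves are the ends.

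Given values $y$ at the forks, assign values to the passages from the top down. At a passage, consider the values that make the subsystem at its small child feasible. Choose the one most favourable to the big child: the least if the small child is on the left, and the greatest otherwise. If there is no such value, the passage *fails*.

For an end $e$, let $Q_e(y)$ say that no passage above $e$ fails and that the subsystem at $e$ is feasible. Using binary search at passages and ends, we can evaluate all the $Q_e$ with $O(B)$ recursive calls on each maximal small subtree.

If the values above a passage $v$ increase in $\le_v$, its set of allowed values grows. Its chosen value therefore becomes at least as favourable to the big child. Induction down the tree now shows two things:

- $(Q_e)$ is a tree system on $T'$.
- If $y$ is the restriction of a solution $z$, then the chosen passage values are at least as favourable as those of $z$, so $y$ solves $(Q_e)$.

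Conversely, a solution of $(Q_e)$ extends to a solution of the subsystem. So we may apply Lemma 2.3 to $(Q_e)$.

This application costs $(sB)^{O(s)}=2^{O(B)}$ operations, which is polynomial in $K$. It makes $O(s^2B^2)\le s^c$ calls on each maximal small subtree, for an absolute constant $c$. The division into subtrees depends only on the original tree. A subtree at recursion depth $j$ has at most $n/s^j$ leaves, so $s^j\le n$. It is called at most $s^{cj}\le n^c$ times, and there are fewer than $2n$ subtrees. ∎

*Proof of Theorem 2.1.* Maintain sets $X_v'\subset X_v$, initially $\{-R,R\}$. In each round apply Lemmas 2.2 and 2.4 to the system restricted to $\prod X_v'$. If it has a solution, stop. Otherwise we obtain an obstruction $g$ for the restricted system. For each $v$ such that $g_v$ lies between consecutive elements $a<b$ of $X_v'$, add $\lfloor(a+b)/2\rfloor$ to $X_v'$.

Suppose the full system has a solution $z$. We claim that in each unsuccessful round some $z_v$ lies strictly inside the gap $(a,b)$ containing $g_v$. If not, then for every $v$ there is $z_v'\in X_v'$ with
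$$z_v\le z_v'<g_v\quad\text{or}\quad g_v<z_v'\le z_v.$$
By (1), some leaf $i$ then has $z\le_i z'\le_i g$. So $P_i(z')$ holds, which contradicts the choice of $g$.

Hence each unsuccessful round bisects the gap containing some $z_v$. For each $v$ this can happen at most $\lceil\log_22R\rceil$ times. After $n\lceil\log_22R\rceil+1$ unsuccessful rounds we may report infeasibility. Throughout, $|X_v'|=O(n\log 2R)$, so every round takes polynomial time. ∎

## 3. Gluing up to a given degree

The *degree* of a vector in $\mathbb Z^d$ is its coordinate sum. In this section, families consist of integer vectors of positive degree. Adjoining the zero vector does nothing, and splits may have an empty side. Fix an integer $D\ge0$ and define the monoid
$$\overline S=\mathbb NS\cup\{g\in\mathbb ZS:\deg g>D\}.$$

A *$D$-split* is a split $(X,Y)$ with a generator in $\overline X\cap\overline Y$; we always choose this generator. Thus a $D$-split is a gluing or has a generator of degree greater than $D$. A *$D$-tree* is a tree all of whose splits are $D$-splits. A family is *$D$-good* if it is empty or has a $D$-tree.

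**Lemma 3.1.**

*(a) If $(P,Q)$ is a $D$-split of $S$, then $\overline S\cap\mathbb ZP=\overline P$.*

*(b) If $g\in\overline S$, then $S$ is $D$-good if and only if $S\cup\{g\}$ is.*

*Proof.* (a) Let $\alpha$ be the generator. Suppose that $p+q\in\mathbb ZP$ has degree at most $D$, where $p\in\mathbb NP$ and $q\in\mathbb NQ$. Then $q\in\mathbb N\alpha$. If $q\ne0$, then $\deg\alpha\le D$, so $\alpha\in\mathbb NP$. In either case $p+q\in\mathbb NP$.

(b) The split $(\{g\},S)$ is a $D$-split, which proves one direction. For the other, take a $D$-tree of $S\cup\{g\}$, with $g\neq0$.

If $\deg g>D$, delete the leaf $g$. Gluings of degree at most $D$ do not use $g$ in their factorizations, so they persist. Every other generator is replaced by a nonnegative multiple of itself. We obtain a $D$-tree for $S$.

If $\deg g\le D$, use induction on $|S|$. Let the root split be $(P\cup\{g\},Q)$, with generator $\alpha$. If $g\in\mathbb NP$, then $P$ is $D$-good by induction and $(P,Q)$ is a $D$-split.

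Otherwise $g=p+q$ with $p\in\mathbb NP$ and $0\ne q\in\mathbb NQ$. Then $q$ is a positive multiple of $\alpha$, and so $\alpha\in\mathbb N(P\cup\{g\})\setminus\mathbb NP$. Comparing degrees gives $\alpha=q=g$. In the tree for $P\cup\{g\}$, replace the leaf $g$ by the tree for $Q$. Since $\mathbb ZP\cap\mathbb ZQ\subset\mathbb Zg$ and $g\in\mathbb NQ$, each split keeps its generator and remains a $D$-split. ∎

The next result lets the algorithm choose splits without backtracking.

**Proposition 3.2.** *Both sides of any $D$-split of a $D$-good family are $D$-good.*

*Proof.* By Lemma 3.1(b), it suffices to prove the following statement.

> If $S=X\sqcup Y$ is $D$-good, $\gamma\in\overline S\cap\mathbb ZY$, and $\mathbb ZX\cap\mathbb ZY\subset\mathbb Z\gamma$, then $X\cup\{\gamma\}$ is $D$-good.

We use induction on $|S|$, the case $|S|\le1$ being clear. Put $H=\mathbb ZX+\mathbb Z\gamma$, so that
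$$H\cap\mathbb ZY=\mathbb Z\gamma. \tag{2}$$
Let $(P,Q)$ be the root split of a $D$-tree for $S$, with generator $\alpha$. Let $\gamma_P\in\mathbb N\gamma$ generate $\mathbb Z\gamma\cap\mathbb Z(Y\cap P)$, and define $\gamma_Q$ likewise. Lemma 3.1(a) gives $\gamma_P\in\overline P$ and $\gamma_Q\in\overline Q$. By induction,
$$U=(X\cap P)\cup\{\gamma_P\}\quad\text{and}\quad V=(X\cap Q)\cup\{\gamma_Q\}$$
are $D$-good.

If $x\in\mathbb Z(X\cap P)$, $y\in\mathbb Z(Y\cap P)$ and $x+y\in H$, then $y\in\mathbb Z\gamma_P$ by (2). Together with Lemma 3.1(a), this gives
$$\mathbb ZU=\mathbb ZP\cap H,\qquad \overline S\cap\mathbb ZU=\overline U. \tag{3}$$
The same holds for $V$ and $Q$.

Each of the splits $(U,V)$, $(U,\{\gamma\})$ and $(V,\{\gamma\})$ has a generator in $\mathbb N\alpha$ or $\mathbb N\gamma$, and hence in $\overline S$. By (3) they are $D$-splits. So $U\cup V$, $U\cup\{\gamma\}$ and $V\cup\{\gamma\}$ are $D$-good. It remains to show that one of
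$$\sigma_0=(\{\gamma\},U\cup V),\qquad \sigma_1=(U,V\cup\{\gamma\}),\qquad \sigma_2=(V,U\cup\{\gamma\})$$
is a $D$-split. Lemma 3.1(b) then lets us delete $\gamma_P$ and $\gamma_Q$.

If $\deg\gamma>D$ or $\gamma\in\mathbb N(U\cup V)$, then $\sigma_0$ works. Assume neither holds. By (2), the $Y$-part of a factorization of $\gamma$ sums to $0$ or $\gamma$, and $0$ is now excluded. Thus
$$\gamma=y+y',\qquad y\in\mathbb N(Y\cap P),\quad y'\in\mathbb N(Y\cap Q).$$
Both summands are nonzero, since otherwise $\gamma$ equals $\gamma_P$ or $\gamma_Q$.

By (3), the relations $u+v=k\gamma$ with $u\in\mathbb ZU$ and $v\in\mathbb ZV$ are exactly those with
$$u=ky+j\alpha,\quad v=ky'-j\alpha,\qquad (k,j)\in M:=\{(k,j)\in\mathbb Z^2:ky+j\alpha\in H\}.$$
The intersection groups of $\sigma_0,\sigma_1,\sigma_2$ consist of the resulting vectors $k\gamma$, $u$, $v$ respectively.

*Case 1: $\alpha\in H$.* Let $k\gamma$ generate $\sigma_0$, with $k\ge0$. Then $ky,ky'\in H$. By (3), $ky\in\overline U$ and $ky'\in\overline V$, so $\sigma_0$ works.

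*Case 2: $\alpha\in\mathbb ZY$.* Every $u$ lies in $\mathbb Z\gamma$ by (2). So $\sigma_1$ has the same generator as $(U,\{\gamma\})$, and it works.

*Case 3: $0<\deg\alpha\le D$.* Take factorizations of $\alpha$ in $P$ and in $Q$, and separate their $X$- and $Y$-parts:
$$\alpha=p_X+p_Y=q_X+q_Y.$$
Then $p_Y-q_Y=i\gamma$ for an integer $i$. By the symmetry between $P$ and $Q$, assume $i\ge0$. Now
$$p_Y-iy=q_Y+iy'\in\mathbb ZP\cap\mathbb ZQ=\mathbb Z\alpha.$$
If $i>0$, this vector has degree strictly between $0$ and $\deg\alpha$, which is impossible. So $i=0$ and $p_Y\in\{0,\alpha\}$. We are in Case 1 or Case 2.

*Case 4: $\deg\alpha>D$ and $M$ is cyclic.* Let $(k,j)$ generate $M$, with $k\ge0$. If $j=0$, argue as in Case 1. If $j>0$, the generator $ky+j\alpha$ of $\sigma_1$ has degree greater than $D$. If $j<0$, the same holds for the generator $ky'-j\alpha$ of $\sigma_2$.

*Case 5: $\deg\alpha>D$ and $M$ has rank 2.* Then $M$ contains some $(k,0)$ with $k>0$. By (2), $y$ and $y'$ lie on the line $\mathbb Q\gamma$. A nonzero common multiple of them lies in $\mathbb Z\alpha$, so $\alpha$ lies on this line too.

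Write $y'=(c/b)\gamma$ with $0<c<b$ coprime, and $H\cap\mathbb Q\gamma=\mathbb Z(\gamma/a)$ with $a\geq1$. Since $\gamma/b\in\mathbb ZY$, equation (2) gives $\gcd(a,b)=1$. Let $u=l\gamma/a$ generate $\sigma_1$, with $u+v=k\gamma$ as above. Put $w=(c/b)u$. Then
$$aw=au-ly=ly',\qquad bw=cu=kby'-cv.$$
Both vectors lie in $\mathbb ZP\cap\mathbb ZQ$, so $w\in\mathbb Z\alpha$. Hence $u=0$ or $|\deg u|>|\deg w|>D$. Thus $\sigma_1$ works. ∎

## 4. Two subroutines

**Proposition 4.1.** *Given a $D$-tree for $A$ and a vector $b$ with $\deg b\le D$, one can in polynomial time find a factorization of $b$ or determine that $b\notin\mathbb NA$.*

*Proof.* Let $\alpha_v$ be the generator at the node $v$. Call $v$ *low* if $0<\deg\alpha_v\le D$, and *high* if $\deg\alpha_v>D$. For each such node choose $m_v\in L$, supported below $v$, whose left part represents $\alpha_v$ and whose right part represents $-\alpha_v$. Induction on the tree shows that these vectors form a basis of $L$.

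At a low node we require $m_v\ge0$ on the left and $m_v\le0$ on the right. We compute these vectors from the bottom up, each by two applications of the procedure below to the child subtrees. Their entries have absolute value at most $D$. At high nodes we use integer linear algebra.

Find $u\in\mathbb Z^n$ with $Au=b$. If there is none, stop. Put $w(z)=u+\sum z_vm_v$. We seek $z$ with $w(z)\ge0$. Such a vector $w(z)$ has entries at most $D$, so Cramer's rule gives a bound $|z_v|\le R$ with $R$ of polynomial bit length.

Define the *mass* of a node $v$ by
$$\mu_v=\sum_{i\text{ a leaf of the subtree at }v}w_i(z)\deg a_i.$$
It depends only on the variables at proper ancestors of $v$. Increasing $z_v$ by one moves mass $\deg\alpha_v$ from the right child of $v$ to the left child.

Given values at the low nodes, define $P_i$ by walking from the root to the leaf $i$. At each node $v$, do the following in order.

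1. If $\mu_v<0$, return false.
2. If $\mu_v>D$ or $v=i$, return true.
3. If $v$ is high, choose the integer $z_v$ that gives both children nonnegative mass. There is at most one, because $\mu_v<\deg\alpha_v$. If there is none, return false.

This takes polynomial time.

To check monotonicity, compare the walks for $z\le_i z'$. Suppose both have reached $v$ and have made the same choices at high nodes so far. By the signs of the low vectors, the mass of $v$ is at least as large for $z'$. If $v$ is high, the same holds for its children when equal values are used at $v$. So if the walk for $z$ returns true at $v$, the walk for $z'$ does too. If the walk for $z$ continues, the other either returns true or continues, making the same choice if $v$ is high. Thus $(P_i)$ is a tree system.

If $w(z)\ge0$, all masses lie in $[0,D]$. The walks recover the high coordinates of $z$, and all $P_i$ hold.

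Conversely, suppose all $P_i$ hold. The root has mass in $[0,D]$. If the walks reach an internal node with mass in $[0,D]$, they reach both its children, and both have nonnegative mass. These masses sum to at most $D$, so both lie in $[0,D]$. By induction all leaves have nonnegative mass, which means $w(z)\ge0$.

Now apply Theorem 2.1. ∎

Call $S$ *connected* if no split into nonempty parts has generator $0$. Equivalently, its linear matroid is connected. For such $S$, the *strength* of a split is $|\deg\gamma|$ if it has a generator $\gamma$, and $0$ otherwise.

**Proposition 4.2.** *Let $S$ be connected.*

*(a) For distinct members $s,t$ of $S$, a strongest split $(X,Y)$ with $s\in X$ and $t\in Y$ can be found in polynomial time.*

*(b) If $S$ has a gluing with generator $\alpha\ne0$, then for some $s,t$ every such strongest split is a gluing with generator $\alpha$.*

*Proof.* (a) We may assume $|S|\geq4$. We use the theorem of Cunningham and Edmonds [CE]; see also [O, §8.3]. A connected matroid has a canonical tree decomposition by 2-sums into 3-connected matroids, circuits and cocircuits, computable in polynomial time. Every 2-separation is displayed by an edge of this tree, or by a circuit or cocircuit vertex.

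A split of positive strength either has a singleton side or is a 2-separation. Test the singleton splits and the edge splits directly.

A vertex whose matroid has $k$ elements and rank function $\rho$ partitions $S$ into blocks $S_1,\dots,S_k$. It displays the splits $(S_I,S_{I^c})$, where $S_I=\bigcup_{i\in I}S_i$, and
$$\operatorname{rank}S_I=\rho(I)+\sum_{i\in I}(\operatorname{rank}S_i-1).$$
We must optimise over the sets $I$ that contain the block of $s$ but not the block of $t$.

At a circuit vertex, $\sum\operatorname{rank}S_i=\operatorname{rank}S+1$. So the group of tuples $(g_i)\in\prod\mathbb ZS_i$ with sum zero is cyclic. If $(g_i)$ generates it, the strength of $(S_I,S_{I^c})$ is $|\sum_{i\in I}\deg g_i|$. The maximum is attained by including all the unconstrained positive terms or all the unconstrained negative terms.

At a cocircuit vertex, $\rho(I)=1$ for nonempty $I$. The rank formula shows that the spans of the blocks share a line $\Lambda$ and are independent modulo $\Lambda$. Let $g$ be a primitive vector of $\Lambda$, and write $\mathbb ZS_i\cap\Lambda=\mathbb Zd_ig$ with $d_i\ge1$. Put $d_I=\gcd_{i\in I}d_i$. The split has generator $\operatorname{lcm}(d_I,d_{I^c})\,g$. It therefore suffices to minimise
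$$f(I)=-\log(d_Id_{I^c}).$$
This function is submodular on the allowed sets, because $d_{I\cup J}=\gcd(d_I,d_J)$ and $\operatorname{lcm}(d_I,d_J)$ divides $d_{I\cap J}$.

To work with rational values, note that distinct values of $f$ differ by at least $\delta=1/\max d_i^2$. Put $\eta=\delta/(2k^2)$. Approximate $f(I)+\eta|I|(k-|I|)$ within $\eta/2$ by a multiple of $\eta/4$. The added term gives slack at least $2\eta$ in the submodular inequality for incomparable sets. So the approximation is submodular, and its minimisers minimise $f$. Apply [GLS].

(b) Let $(P,Q)$ be the gluing. Choose $s$ in a factorization of $\alpha$ in $P$, and $t$ in a factorization of $\alpha$ in $Q$. A strongest split $(X,Y)$ with $s\in X$ and $t\in Y$ has a generator $\gamma$ with $\deg\gamma\ge\deg\alpha$.

Let $p_X$ and $q_X$ be the sums of the $X$-parts of the two factorizations. Then
$$p_X-q_X\in\mathbb Z\gamma,\qquad 0<\deg p_X\le\deg\alpha,\qquad 0\le\deg q_X<\deg\alpha.$$
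If $p_X=q_X$, this vector lies in $\mathbb Z\alpha$ and has degree strictly between $0$ and $\deg\alpha$, which is impossible. Comparing degrees now forces $q_X=0$ and $p_X=\alpha=\gamma$. Hence $\gamma\in\mathbb NX\cap\mathbb NY$. ∎

## 5. Proof of Theorem A

The algorithm works in stages. A stage has a parameter $D$ and a test for membership in $\mathbb NA$ of vectors of degree less than $D$. Initially $D=1$, and the test is trivial.

**One stage.** Build a new tree for $A$ from the top down. Split each family $S$ with $|S|\ge2$ by the first rule that applies.

1. If $S$ is disconnected, use a split with generator $0$.
2. Compute a strongest split for each pair $s,t$. If one of these is a gluing of degree at most $D$, use it.
3. Take a strongest split of $S$. If its strength is at most $D$, reject. Otherwise use it and mark it *open*.

If the finished tree has no open split, accept. Otherwise let $D'>D$ be the least strength of an open split. The tree is a $(D'-1)$-tree, so Proposition 4.1 supplies the membership test for a new stage with parameter $D'$. Reject if $n$ stages finish without acceptance.

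**The test in rule 2.** Let $(X,Y)$ have generator $\gamma$ with $0<\deg\gamma\le D$. The $X$-part of a factorization of $\gamma$ in $S$ sums to a multiple of $\gamma$. So every factorization lies wholly in $X$ or wholly in $Y$. Hence the split is a gluing exactly when $\gamma-a\in\mathbb NS$ for some $a\in X$ and also for some $a\in Y$.

These vectors lie in $\mathbb ZS$ and have degree less than $D$. All the splits above $S$ are $D$-splits. By Lemma 3.1(a), we may therefore test membership in $\mathbb NA$ instead.

**Running time and soundness.** Every generator is computed directly from two subfamilies of $A$. So all generators and all parameters $D$ have polynomial bit length, and the algorithm runs in polynomial time. If it accepts, it has found a tree of gluings, and $I_A$ is a CI by (F3). This tree is a $D$-tree for every $D$. Proposition 4.1 then gives the factorizations required in (F3), and solves $Au=b$ for any $b$.

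**Completeness.** Let $\mathcal D$ be the set of degrees of the minimal homogeneous generators of $I_A$, where $\deg x_i=\deg a_i$.

**Lemma 5.1.** *Suppose $S$ is reached from $A$ by a sequence of $F$-splits, and has a gluing with generator $\alpha$, where $0<\deg\alpha\le F$. Then $\deg\alpha\in\mathcal D$.*

*Proof.* Form a graph on the factorizations of $\alpha$, joining two when their supports meet. For $S$ this graph is disconnected, since every factorization lies on one side of the gluing and both sides occur.

Let $(S,S')$ be an $F$-split with generator $\beta$. In a factorization of $\alpha$ in $S\cup S'$, a nonzero $S'$-part sums to $j\beta$ with $j>0$. In that case $\deg\beta\le F$, so $\beta\in\mathbb NS$. Replace this part by $j$ copies of a fixed factorization of $\beta$ in $S$. This map fixes the factorizations in $S$ and sends adjacent factorizations to adjacent or equal ones. So the graph for $S\cup S'$ is also disconnected.

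By induction the graph for $A$ is disconnected. The part of $(x_1,\dots,x_n)I_A$ in multidegree $\alpha$ is spanned by binomials joining adjacent factorizations. So $I_A$ has a minimal generator in this multidegree. ∎

Now suppose $I_A$ is a CI, so that $|\mathcal D|\le n-1$. Consider a stage with parameter $D$. Let $D^+$ be the least element of $\mathcal D$ greater than $D$, or $\infty$ if there is none. Fix any integer $F$ with $D\le F<D^+$. We show by induction that the stage does not reject, that every family reached is $F$-good, and that every split used is an $F$-split.

The family $A$ is $F$-good by (F3). Rules 1 and 2 use gluings. Suppose rule 3 is reached at an $F$-good family $S$. Then $S$ is connected and has an $F$-split with generator $\alpha\ne0$.

If $\deg\alpha\le F$, this split is a gluing, and Lemma 5.1 gives $\deg\alpha\le D$. By Proposition 4.2(b), rule 2 would then have applied. So $\deg\alpha>F$, and rule 3 chooses a split of strength greater than $F$. In every case Proposition 3.2 shows that both sides are $F$-good. This completes the induction.

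The run of the stage does not depend on $F$. Hence the stage accepts if $D^+=\infty$. Otherwise it accepts or produces $D'\ge D^+$. Each stage that does not accept therefore passes an element of $\mathcal D$, and the algorithm accepts within $n$ stages. ∎

## 6. Proof of Theorem B

Let $G=(V,E)$ be connected with at least one edge, and let $L$ be the integer kernel of its incidence matrix. Then $\operatorname{rank}L=|E|-|V|+b$, where $b=1$ if $G$ is bipartite and $b=0$ otherwise. Write $\beta(K)$ for the dimension of the binary cycle space of a graph $K$.

Given a basis $W$ of $L$, call its members *rows*. Let $G_w$ be the support graph of the row $w$. Let $\Gamma$ be the bipartite graph on $W\sqcup E$ with an *arc* $we$ whenever $w_e\ne0$. A cycle of $\Gamma$ is *mixed* if, at each row on it, the two neighbouring edges have opposite signs in that row.

**The basis is dominating exactly when $\Gamma$ has no mixed cycle.** A mixed cycle gives a forbidden square submatrix. Conversely, choose one positive and one negative entry in each row of a forbidden submatrix. This gives a subgraph of $\Gamma$ with equally many nodes and arcs. It contains a cycle, and that cycle is mixed.

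### Sufficiency

We use (F1). Adding a pendant edge does not change $L$. Adding an ear extends a basis by the alternating vector of the new even cycle. This row meets only one old edge, so it creates no cycle in $\Gamma$. Thus growth preserves the CI property, which settles type 1.

For type 2, the kernel before identification is contained in the kernel after it. Both are saturated and have the same rank, so they are equal.

For a band, take the alternating vectors of the $k$ cells between consecutive rungs. Then $\Gamma$ has one cycle. It is not mixed, because the two rungs of the last cell have the same sign.

For a dumbbell, take the alternating vectors of the fan cells and one further row $w_0$. This row is the kernel vector with entries $\pm1$ on the two odd cycles and $\pm2$ on the joining path. Then $\Gamma$ has one cycle for each fan. That cycle passes through $w_0$ by the two odd-cycle edges at the apex, which have the same sign. So it is not mixed.

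In both constructions the graph is not bipartite and there are $|E|-|V|$ rows. Each row has an entry $\pm1$ on an edge used by no other row. So the rows form a dominating basis.

### Necessity

Let $W$ be a dominating basis. Its binomials minimally generate $I_G$.

We use the standard description of primitive binomials ([OH, Lemma 3.2], also quoted in [BGR, §3]). Each row is the alternating vector of an even closed walk with no shorter even closed section. The walk is an even cycle, or it contains two odd cycles with at most one common vertex.

Each $G_w$ is connected and has minimum degree at least 2. So $\beta(G_w)=1$ means that $G_w$ is an even cycle. Likewise, $\beta(G_w)=2$ means that it consists of two odd cycles joined by a path, possibly of length zero.

**Lemma 6.1.** *The cycle spaces of the graphs $G_w$, $w\in W$, are linearly independent subspaces of $\mathbb F_2^E$.*

*Proof.* We first show that the positive edges of a row form a forest. In its walk, a vertex occurs at most once at each parity of position.

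No edge $f$ of $G$ joins two positions of opposite parity that are not cyclically consecutive. Such an edge would cut the walk into two shorter even closed walks. Writing $X_1X_2-Y_1Y_2$ for the binomial of the row, we would have
$$X_1X_2-Y_1Y_2=X_2(X_1-x_fY_1)+Y_1(x_fX_2-Y_2).$$
Here both brackets lie in $I_G$ and $X_2,Y_1\ne1$. This contradicts minimality.

Suppose there were a cycle of positive edges. Each of its vertices would occur in the walk at both parities. Fix an occurrence of one of them. By the previous paragraph, its two neighbours on the cycle occur immediately before and after it. This gives two consecutive positive edges, a contradiction. The negative edges form a forest for the same reason.

Now suppose $\sum z_w=0$, where $z_w$ lies in the cycle space of $G_w$ and not all $z_w$ vanish. Apply (F2) to the rows with $z_w\ne0$. The restriction of $z_{w_0}$ to either $E_j$ is a sum of other $z_w$, so it lies in the cycle space of $G$. It is supported on a forest, so it vanishes. Thus $z_{w_0}=0$, a contradiction. ∎

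For $v\in V$, let $\Gamma_v\subset\Gamma$ be induced by the edges at $v$ and the rows that use them.

The cycle spaces of the $\Gamma_v$ are also independent. Suppose $\sum y_v=0$, with $y_v$ in the cycle space of $\Gamma_v$. An arc $we$ with $e=uv$ lies only in $\Gamma_u$ and $\Gamma_v$. So $y_u$ and $y_v$ have a common value $z_w(e)$ on it. The cycle conditions at $w$ say that $z_w$ is in the cycle space of $G_w$. The cycle conditions at the nodes $e$ say that $\sum z_w=0$. By Lemma 6.1, all $y_v$ vanish.

Consequently both of the following integers are nonnegative:
$$q=\beta(\Gamma)-\sum_v\beta(\Gamma_v),\qquad t=\sum_w(\beta(G_w)-1).$$

Call a subgraph $\Delta\subset\Gamma$ *full* if it contains all the arcs at each of its rows. Form $G(\Delta)$ from disjoint copies of the graphs $G_w$ and the edges $e$ in $\Delta$, by identifying $e$ with its copy in $G_w$ for each arc $we$.

Let $c$ and $c_v$ be the numbers of components of $\Gamma$ and $\Gamma_v$. The graph $G(\Gamma)$ has edge set $E$, has $c$ components, and has $c_v$ vertices above $v$. Thus $G$ is obtained from it by $\sum(c_v-1)$ identifications of two vertices. Since $G$ is connected, some $c-1$ of these join the components in a tree pattern. Call the resulting connected graph $H$. The number of identifications left is
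$$p=\sum_v(c_v-1)-(c-1)\ge0.$$

Let $J$ be the number of arcs of $\Gamma$. Then $\sum_w|V(G_w)|=J-t$. Counting nodes minus arcs gives
$$c-\beta(\Gamma)=2|E|-|V|+b-J,\qquad \sum_v\bigl(c_v-\beta(\Gamma_v)\bigr)=2|E|-J-t.$$
Subtracting, we obtain
$$p+q+t=1-b. \tag{4}$$

We need one observation about growth. Let $\Delta$ be a connected full subgraph of a component $\Gamma_0$ of $\Gamma$. Suppose it contains all cycles of $\Gamma_0$, and all rows of $\Gamma_0$ whose support is not an even cycle. If $\Delta\ne\Gamma_0$, some row outside $\Delta$ is adjacent to it, necessarily at exactly one edge. Adding this row and its other edges adds an ear to $G(\Delta)$. Hence $G(\Gamma_0)$ grows from $G(\Delta)$.

In particular, if $\Gamma_0$ is a tree whose rows are all even cycles, then $G(\Gamma_0)$ grows from any one of its edges. Attaching such a graph at a vertex is also a growth operation: add a pendant edge and then the ears.

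If $t=0$, every cycle in a $\Gamma_v$ would be mixed. In that case all $\Gamma_v$ are forests and $\beta(\Gamma)=q$. We now go through the four possibilities in (4).

**The case $b=1$.** Here $p=q=t=0$. So $\Gamma$ is a forest, and $G=H$ grows from one vertex.

**The case $p=1$.** Here $q=t=0$, so $H$ grows from one vertex. One identification turns it into $G$. The two vertices have opposite colours because $G$ is not bipartite. They are nonadjacent because $G$ has no loop. This is type 2.

**The case $q=1$.** Here $p=t=0$, and $\Gamma$ has exactly one cycle
$$e_0,w_1,e_1,\dots,w_k,e_k=e_0,\qquad k\ge2.$$
Let $\Delta$ be the smallest full subgraph containing it. Then $G$ grows from $G(\Delta)$, which is therefore simple and not bipartite.

Deleting $e_{l-1}$ and $e_l$ from the even cycle $G_{w_l}$ leaves two paths, possibly trivial, whose lengths have equal parity. The cycle of $\Gamma$ is not mixed, so these lengths are odd for some $l$. Relabel so that this happens for $l=k$.

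Gluing the cycles along $e_1,\dots,e_{k-1}$ gives two paths with rungs, as in the definition of a band. The graph $G(\Delta)$ results from identifying the first and last rungs. Of the two ways to do this, only the one in that definition is not bipartite. Also $r,s\ge2$, since there is no loop. So $G(\Delta)$ is a band.

**The case $t=1$.** Here $p=q=0$. One row $w_0$ consists of odd cycles $O_1,O_2$ joined by a path from $v_1$ to $v_2$, where possibly $v_1=v_2$. All other rows are even cycles. Let $f_i,f_i'$ be the edges of $O_i$ at $v_i$. These are the only pairs of adjacent edges with equal sign in any row.

Hence every cycle in a $\Gamma_v$ passes through $f_i,w_0,f_i'$ for some $i$ with $v=v_i$. In particular $\Gamma_{v_i}-w_0$ is a forest, so for each $i$ there is at most one such cycle $Z_i$. Let $\varepsilon\le2$ be the number that exist. Since $q=0$, we have $\beta(\Gamma)\le\varepsilon$.

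On the other hand,
$$\beta(\Gamma)=\beta(\Gamma-w_0)+\sum_K(n_K-1),$$
where $K$ runs over the components of $\Gamma-w_0$ containing $n_K\ge1$ edges of $G_{w_0}$. The $\varepsilon$ disjoint pairs $\{f_i,f_i'\}$ already contribute $\varepsilon$ to the sum. So $\Gamma-w_0$ is a forest, and no other two edges of $G_{w_0}$ lie in the same component of it.

Let $\Delta$ be the smallest full subgraph containing $w_0$ and the cycles $Z_i$. It contains every cycle of $\Gamma$, so $G$ grows from $G(\Delta)$. Its rows share edges only as prescribed by the $Z_i$.

The path $Z_i-w_0$ describes a chain of even cycles from $f_i$ to $f_i'$, glued along edges at $v_i$. Deleting $v_i$ from each of these cycles leaves an even path. These paths concatenate to the path $Q$ of a fan on $O_i$, and the edges shared by consecutive cycles meet $Q$ at even positions. So $G(\Delta)$ is a dumbbell. ∎
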